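\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{situ}[thm]{Situation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ep}{\varepsilon}
\newcommand{\NL}{\operatorname{NL}}
\newcommand{\Hdg}{\operatorname{Hdg}}
\newcommand{\SO}{\operatorname{SO}}

\title{Degrees of Hodge Loci: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Urbanik bounded the degrees of Hodge loci from above and below by numbers of rational points in subsets of a homogeneous space. We give short proofs of both bounds and of the resulting polynomial estimates. The argument also lowers the exponent: in a variation of rank $m\geq3$, the integral Hodge classes of self-intersection $q$ define a locus of degree $O(q^{m/2-1+\ep})$. This is optimal up to $\ep$.
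\end{abstract}

\tableofcontents

\subsection{Preamble}

Varieties are complex, Mumford-Tate groups are special Mumford-Tate groups, and ``definable'' refers to the o-minimal structure $\R_{\mathrm{an,exp}}$. The degree of an algebraic subset of $S\subset\PP^N$ is the sum of the degrees of the closures of its irreducible components. The set of isolated points of a space $Z$ is written $(Z)_0$. The letters $q$ and $\nu$ denote positive integers. The constant implied by $a\ll b$ may depend on $\ep>0$ and on the fixed data, but never on $q$, on $\nu$, or on the vector being estimated.

\section{Introduction}

Let $(\mathbb{V},Q)$ be a polarized integral variation of Hodge structure on a quasi-projective variety $S$. Cattani, Deligne and Kaplan \cite{CDK} proved that the points of $S$ carrying an integral Hodge class of self-intersection $q$ form an algebraic set. Urbanik \cite{U} took up the quantitative problem:
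\begin{quote}
\textbf{Question:} How fast does the degree of this set grow with $q$?
\end{quote}
His two main theorems compare such degrees with numbers of rational points: in orbits of Siegel sets for the upper bound, and in an open set for the lower bound. He then bounds the first kind of count by a polynomial. We reprove these results by a shorter route, which uses no lemma of \cite{U} and no result on the existence of typical Hodge loci.

\subsection{An Application}

Let $S$ be the space of smooth surfaces of degree $\delta\geq5$ in $\PP^3$, and let $\mathbb{V}$ be their primitive cohomology, with $Q$ the negative of the cup product. Its rank is $m=\delta^3-4\delta^2+6\delta-3$. For square-free $u>0$, let $\NL_{\nu,u}\subset S$ be the locus where $\mathbb{V}$ has an integral Hodge class $x$ with $Q(x,x)=u\nu^2$. The lattice is even, so this locus is empty unless $u\nu^2$ is even.

\begin{thm}\label{NL}
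Fix $u$. For all sufficiently large $\nu$ with $u\nu^2$ even,
\[ \nu^{m-2}\ll\deg\NL_{\nu,u}\ll\nu^{m-2+\ep}. \]
\end{thm}

The lower exponent is that of \cite[Thm.~1.7]{U}. The upper exponent in \cite[Thm.~1.3]{U} is $m-2+2h^{2,0}$.

\subsection{The General Case}

\subsubsection{Setup}

Let $S\subset\PP^N$ be smooth, connected and quasi-projective, and let $\mathbb{V}$ have weight zero and rank $m$. Write $V$ for its fibre at a base point. The sign of $Q$ is chosen so that $Q$ is positive on Hodge vectors. Let $(G,D)$ be the generic Hodge datum, so that $G\subset\SO(V_\Q,Q)$ and $D$ is a $G(\R)$-orbit of Hodge structures on $V$. Let $\check D$ be the compact dual, and $D^+$ the component of $D$ containing the Hodge structure at the base point.

By B\'ezout's inequality, passing to a finite \'etale cover of $S$ changes degrees by bounded factors. As in \cite{U}, we therefore assume that the monodromy lies in a neat arithmetic group $\Gamma\subset G(\Q)$ preserving $V$. We have a period map $\varphi:S\to\Gamma\backslash D$ and a projection $\pi:D\to\Gamma\backslash D$. For a $\Gamma$-stable set $R\subset V_\Q$, let $\NL(R)\subset S$ be the locus where some element of $R$ is Hodge.

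The decomposition $G^{\mathrm{der}}=H_1\cdots H_n$ into $\Q$-simple factors gives $\check D=\prod_i\check D_i$. For $I\subset\{1,\dots,n\}$, let $p_I$ be the projection to $\check D_I=\prod_{i\in I}\check D_i$. Let $\rho_I$ be the dimension of the period image in these factors, that is, the generic rank of $p_I\circ\psi$ for a local lift $\psi$ of $\varphi$.

\begin{situ}\label{situ}
Let $v\in V_\Q$ be a non-zero Hodge vector for some $h\in D^+$. Let $M\subset G$ be its stabilizer and $O=G\cdot v$ its orbit, and let $O(\R)^\circ=G(\R)^+v$ be the component of $O(\R)$ through $v$. For $w=gv$ with $g\in G(\R)$, put
\[ M_w=gMg^{-1},\qquad D_w=gM(\R)h,\qquad Z(w)=\varphi^{-1}(\pi(D_w)). \]
Let $Z_\nu$ be the union of the $Z(w)$ over $w\in O(\R)^\circ\cap\frac1\nu V$.
\end{situ}

This includes \cite[Situation~1.21]{U}, where $D_v$ is called $D_M$. The sets $Z_\nu\subset\NL(O\cap\frac1\nu V)$ are algebraic by \cite{CDK}. So is $\NL(R)$ when $R$ consists of integral vectors of a fixed self-intersection.

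\subsubsection{Degrees and Point Counts}

\begin{thm}[\textbf{Upper Bound}]\label{upper}
In Situation \ref{situ} there are Siegel sets $\mathfrak G_1,\dots,\mathfrak G_\ell\subset G(\R)$ for $h$, and a constant $c$ depending only on $S\subset\PP^N$ and $(\mathbb{V},Q)$, such that for every $\nu$
\[ \deg Z_\nu\leq c\sum_{i=1}^{\ell}\left|\mathfrak G_i v\cap\tfrac1\nu V\right|. \]
\end{thm}

\begin{thm}[\textbf{Lower Bound}]\label{lower}
In Situation \ref{situ}, assume that $M$ is the Mumford-Tate group of a point of $D_v$, that $M$ has finite index in its normalizer in $G$, and that $(M,D_v)$ is \emph{strongly likely}:
\begin{equation}\label{likely}
\rho_I+\dim p_I(D_v)>\dim\check D_I\qquad\text{for all }I\neq\varnothing.
\end{equation}
Put $d=\dim S-\dim D+\dim D_v$, and let $B\subset S(\CC)$ be a non-empty open set.

Then there are a non-empty open set $U\subset O(\R)^\circ$, and a non-empty open set $\mathcal L$ of codimension $d$ linear subspaces of $\PP^N$, such that almost every $L\in\mathcal L$ admits an injection
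\[ U\cap V_\Q\longrightarrow L\cap B,\qquad w\longmapsto s(w)\in Z(w). \]
The point $s(w)$ is isolated in $\NL(O\cap\frac1\nu V)\cap L$ whenever $w\in\frac1\nu V$. In particular, for every $\nu$,
\[ \left|U\cap\tfrac1\nu V\right|\leq\left|(Z_\nu\cap L\cap B)_0\right|\leq\deg Z_\nu. \]
\end{thm}

These are Theorems 1.22 and 1.23 of \cite{U}; Remarks \ref{remnu} and \ref{remL} match the conventions. In the first, the auxiliary pairs $(h_i,v_i)$ of \cite{U} are all equal to $(h,v)$. In the second we count distinct points, which is stronger than bounding $\sum_w|(Z(w)\cap L\cap B)_0|$ from below.

The next result estimates the right-hand side of Theorem \ref{upper}.

\begin{prop}\label{count}
Suppose $m\geq3$. Let $\mathfrak G$ be a Siegel set for a Hodge structure $h$, and let $V^+\subset V_\R$ be the fixed space of its Weil operator. Then
\[ \mathcal N(q)=\{x\in V\cap\mathfrak GV^+:Q(x,x)=q\} \]
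has $\ll q^{m/2-1+\ep}$ elements, each of norm $\ll q$. Consequently, for a Hodge vector $v\neq0$ of $h$ and a subvariety $X\subset V_\CC$,
\[ \left|\mathfrak Gv\cap X\cap\tfrac1\nu V\right|\ll\nu^{\min\{m-2+\ep,\ 2\dim X\}}. \]
\end{prop}

\begin{cor}[\textbf{General Upper Bound}]\label{general}
Suppose $m\geq3$. Uniformly over $\Gamma$-stable sets $R\subset\{x\in V:Q(x,x)=q\}$,
\[ \deg\NL(R)\ll q^{m/2-1+\ep}. \]
For each $G$-orbit $O$ on which $Q$ is positive,
\[ \deg\NL(O\cap\tfrac1\nu V)\ll\nu^{\min\{m-2+\ep,\ 2\dim O\}}. \]
\end{cor}

If $Q$ is definite, the variation is locally constant and each locus is empty or all of $S$. Otherwise the signature $(m_+,m_-)$ has $m_+\geq1$ and $m_-\geq2$, because $m_-$ is even. In that case these statements imply \cite[Prop.~1.24, Cor.~1.25]{U}, which have $\min\{m_+,m_-\}$ in place of $\ep$. They also imply \cite[Cor.~1.26]{U}, where the exponent of $q$ exceeds $m^2$.

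\begin{rem}\label{remnu}
In \cite{U}, vectors are selected by the condition $\nu(w)\mid\nu$. Here $u\,\nu(w)^2$, with $u$ square-free, is the self-intersection of a primitive integral multiple of $w$. Write $Q(v,v)=u\kappa^2$ with $\kappa\in\Q_{>0}$. For $w\in O(\Q)$ the condition says that $w\in\frac\kappa\nu V$. It becomes ours on replacing $v$ by $v/\kappa$, which changes neither $M$ nor the loci.

For integral $v$ we have $\frac\kappa\nu V\subset\frac1\nu V$, so \cite[Thm.~1.22]{U} follows as stated. In \cite[Thm.~1.23]{U} the two conditions are used interchangeably, and the normalization $\kappa=1$ must be understood. For example, an idempotent of rank four with the trace form has $\kappa=2$, and none of its conjugates satisfies $\nu(w)\mid\nu$ for odd $\nu$.
\end{rem}

\begin{rem}\label{remL}
The section $L$ in \cite{U} is ``sufficiently general''. This is a list of conditions \cite[Def.~5.1]{U} meant to hold for very general $L$. We may discard any null set from $\mathcal L$, so we can impose every condition that does hold very generally.

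One condition on the list, that $\varphi|_{S\cap L}$ be quasi-finite, is sometimes unattainable. If $S$ is a level cover of $\mathcal A_3$ blown up at a point, every two-dimensional section contains a contracted curve. Our proof always gives that $\varphi|_{S\cap L}$ is an immersion at each $s(w)$.
\end{rem}

\subsection{A Sketch of the Arguments}

By o-minimality, each vector contributes a bounded amount to the degree over a fundamental set. For the upper bound it thus suffices to count vectors $x\in\mathfrak GV^+$. We decompose $x$ into weights for the split torus of $\mathfrak G$. The Weil operator exchanges opposite weights, so a large component of $x$ forces a small non-zero one, and an integral vector cannot have very small non-zero components. What remains is a count of lattice points under hyperbolas.

For the lower bound, the difficulty is to show that different rational vectors define different loci. We start from a single \emph{real} vector $w_0$ whose locus passes through a Hodge-generic point. Ax-Schanuel shows that this locus has dimension $d$ and carries no unexpected flat sections of $F^0$. Both are rank conditions, so they persist for all nearby $w$, including the rational ones.

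\subsection{Comparison with Earlier Work}

The statements are Urbanik's. So is the plan of cutting by linear spaces and applying o-minimal finiteness over Siegel sets. Lemma \ref{weights}(b) is an intrinsic form of an inequality that he proves for orthogonal groups by matrix computations \cite[Prop.~3.3]{U}. The exchange of opposite weights by the Weil operator is classical, and it is applied to self-dual classes in a nilpotent orbit in \cite[\S1]{BGST}. Using it directly on $G$ replaces \cite[\S3.1--3.2]{U}, and combining it with Lemma \ref{weights}(a) gives the better exponent. We also need neither the refinement of the definability theorem in \cite[Prop.~2.4]{U} nor the reduction to injective period maps in \cite[\S4.1, \S5.1]{U}.

The lower bound in \cite{U} relies on the proofs in \cite[\S4.3--4.4]{KU} and on the theory of stripes in \cite[\S4.2]{U}. Here these are replaced by Lemmas \ref{leaf} and \ref{rational} and a semicontinuity argument. Applying Ax-Schanuel to likely intersections, as in Lemma \ref{leaf}, is an idea of Eterovi\'c-Scanlon \cite{ES} and Khelifa-Urbanik \cite{KU}. Producing Hodge classes from a submersion onto a space of real vectors goes back to Green \cite[Prop.~17.20]{Voisin}.

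Tayou \cite{T} and Tayou-Tholozan \cite{TT} obtain precise asymptotics for Hodge classes counted with multiplicity, by equidistribution. We do not revisit the adelic evaluation of $|U\cap\frac1\nu V|$ used for the examples in \cite{U}, which is separate from the general theorems.

\section{Recollections on Period Maps}

For $w\in V_\R$, put $\Hdg(w)=\{y\in D:w\in F^0_y\}$. View $y\in D$ as a homomorphism from the circle to $G(\R)$. Then $y\in\Hdg(w)$ exactly when $y$ factors through the stabilizer of $w$. Nearby homomorphisms from the circle to a Lie group are conjugate, so $D_w$ is open in $\Hdg(w)$. When $M$ is a Mumford-Tate group, $D_w$ is also open in its compact dual $\check D_w\subset\check D$, which is an irreducible $M_w(\CC)$-orbit.

\subsection{Siegel Sets and Definability}

Let $h\in D$, with Weil operator $C_h$. The centralizer $K_h$ of $C_h$ in $G(\R)$ is a maximal compact subgroup containing the stabilizer of $h$. Let $P\subset G$ be a minimal parabolic $\Q$-subgroup. There is a unique torus $A\subset P_\R$ which is $P(\R)$-conjugate to a maximal $\Q$-split torus of $P$ and is inverted by conjugation by $C_h$; see \cite[\S3]{BGST}. A \emph{Siegel set for $h$} is a set
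\[ \mathfrak G=\Omega A_tK_h,\qquad A_t=\{a\in A(\R)^+:\alpha(a)\geq t\text{ for all simple roots }\alpha\}, \]
with $\Omega\subset P(\R)$ compact and $t>0$. These are the ``Hodge-theoretic'' Siegel sets of \cite{U}. This definition, and all of \S\ref{orbits}, apply to any connected reductive $\Q$-subgroup of $\SO(V_\Q,Q)$ through which $h$ factors.

\begin{thm}[{Bakker-Klingler-Tsimerman \cite[Thm.~1.5, \S4]{BKT}}]\label{BKT}
There is a definable map $\Psi:S(\CC)\to D$, not necessarily continuous, with $\pi\circ\Psi=\varphi$. Its image lies in finitely many sets $\mathfrak G'h'$, where $h'\in D$ and $\mathfrak G'$ is a Siegel set for $h'$.
\end{thm}

In \cite{BKT} this is stated for lifts on finitely many products of vertical strips, which together surject onto $S$. One obtains $\Psi$ by definably choosing a preimage of each point. Siegel sets for $G$ and for its adjoint group correspond, because $G(\R)$ has compact centre.

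The points $h'$ can be moved at will. Given $h\in D$, the decomposition $G(\R)=K_{h'}P(\R)$ lets us write $h'=kph$. Then $K_h=p^{-1}K_{h'}p$ and $\mathfrak G'h'=\mathfrak G'ph$, and
\[ \mathfrak G'p=(\Omega p)(p^{-1}A_tp)K_h \]
is a Siegel set for $h$. So for \emph{any} $h\in D$ there are Siegel sets $\mathfrak G_i$ for $h$ with
\begin{equation}\label{cover}
\Psi(S(\CC))\subset\mathfrak G_1h\cup\dots\cup\mathfrak G_\ell h.
\end{equation}

\subsection{Monodromy and Ax-Schanuel}

\begin{thm}\label{AS}
Let $Y$ be a smooth irreducible variety carrying a polarized integral variation of Hodge structure, with connected algebraic monodromy group $H_Y$.
\begin{itemize}
\item[(i)] The group $H_Y$ is normal in the derived group of the generic Mumford-Tate group. A local lift $\psi$ of the period map takes values in a single $H_Y(\R)$-orbit $D_Y$.
\item[(ii)] Let $\Lambda$ be a connected complex submanifold of the domain of $\psi$ which is Zariski dense in $Y$. If $W$ is the Zariski closure of $\psi(\Lambda)$ in $\check D_Y$, then
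\[ \dim Y+\dim W\geq\dim\Lambda+\dim D_Y. \]
\end{itemize}
\end{thm}

Part (i) is \cite[\S5]{Andre} and \cite[III.A.1]{GGK}. Part (ii) is the Ax-Schanuel theorem \cite[Thm.~1.1]{BT}, applied to $Y\times W$.

\section{Orbits of Siegel Sets}\label{orbits}

\subsection{Two Inequalities}

Fix $\mathfrak G=\Omega A_tK_h$. Write $A=pTp^{-1}$, with $p\in P(\R)$ and $T\subset P$ a maximal $\Q$-split torus. Let $V_\Q=\bigoplus_\chi V_\chi$ be the weight decomposition for $T$, and write $x_\chi$ for the components of $x\in V_\R$. Fix a norm $|\cdot|$ on $V_\R$.

\begin{lem}\label{weights}
Let $x\in\mathfrak GV^+$ with $Q(x,x)=q$. Then:
\begin{itemize}
\item[(a)] $|x_\chi|\,|x_{\chi^{-1}}|\ll q$ for every weight $\chi$;
\item[(b)] there is a weight $\chi_0$ with $x_{\chi_0}\neq0$ and $|x_{\chi_0}|\,|x|\ll q$.
\end{itemize}
\end{lem}

\begin{proof}
The group $K_h$ preserves $V^+$, and $A_t$ is a translate of $A_1$. We may therefore write $x=\omega az$, where $\omega$ lies in a fixed compact subset of $P(\R)$, all positive roots are $\geq1$ on $a\in T(\R)^+$, and $z\in p^{-1}V^+$. The form $Q$ is positive definite on $p^{-1}V^+$ and $Q(z,z)=q$, so $|z|\ll\sqrt q$.

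The operator $p^{-1}C_hp$ fixes $z$ and inverts $T$, so it carries $z_\chi$ to $z_{\chi^{-1}}$. Hence, if $\tau$ is the largest value of $\chi(a)$ with $z_\chi\neq0$, the smallest is $1/\tau$.

Every root occurring in the connected group $P$ is $\geq1$ on $a$. So $\omega$ preserves each subspace $\bigoplus_{\chi(a)\geq r}V_{\chi,\R}$, for $r>0$. In particular $x_\chi$ depends only on the components $\chi'(a)z_{\chi'}$ of $az$ with $\chi'(a)\leq\chi(a)$, and
\[ |x_\chi|\ll\sqrt q\,\min\{\chi(a),\tau\}. \]
This proves (a), and shows that $|x|\ll\tau\sqrt q$. Since $x$ and $az$ lie in the same steps of the filtration, there is $\chi_0$ with $\chi_0(a)=1/\tau$ and $x_{\chi_0}\neq0$. Then $|x_{\chi_0}|\ll\sqrt q/\tau$, which proves (b).
\end{proof}

\subsection{Proof of Proposition \ref{count}}

Let $x\in\mathcal N(q)$. The weight decomposition is rational, so a non-zero component of $x$ has norm $\gg1$. Lemma \ref{weights}(b) therefore gives $|x|\ll q$.

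The form $Q$ pairs $V_\chi$ perfectly with $V_{\chi^{-1}}$, and trivially with the other weight spaces. Choose dual bases for each pair of opposite non-trivial weights, and an orthogonal basis for the trivial weight. After clearing denominators we obtain coordinates, integer-valued on $V$, in which
\[ b\,Q(x,x)=\sum_{i=1}^k y_iy_i'+\sum_{j=1}^l c_jz_j^2,\qquad m=2k+l, \]
for non-zero integers $b,c_j$. By Lemma \ref{weights}(a) and the bound on $|x|$,
\[ |z_j|\ll\sqrt q,\qquad |y_iy_i'|\ll q,\qquad |y_i|,|y_i'|\ll q. \]
Thus each pair $(y_i,y_i')$ has $\ll q^{1+\ep}$ possible values, of which $\ll q$ have product zero. We count in three cases.

\emph{Case 1: some $y_iy_i'$ is non-zero.} The other $m-2$ coordinates can be chosen in $\ll q^{(k-1)(1+\ep)+l/2}$ ways. They determine the product $y_iy_i'$, which has $\ll q^\ep$ factorizations. The total is $\ll q^{m/2-1+k\ep}$.

\emph{Case 2: $k\geq1$ and all $y_iy_i'$ vanish.} Then $\sum c_jz_j^2=bq$. So $l\geq1$, the component of trivial weight has norm $\gg\sqrt q$, and it can be chosen in $\ll q^{(l-1)/2}$ ways.

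Moreover, some pair $(y_i,y_i')$ has both entries $\ll\sqrt q$. Indeed, if $\chi_0$ is trivial, Lemma \ref{weights}(b) gives $|x|\ll\sqrt q$. Otherwise it gives $0<|x_{\chi_0}|\ll\sqrt q$, so some pair has a non-zero entry of size $\ll\sqrt q$, and the other entry is zero. Such a pair has $\ll q^{1/2}$ values. The total is $\ll q^{(l-1)/2+1/2+(k-1)}=q^{m/2-1}$.

\emph{Case 3: $k=0$.} As $m\geq3$, two of the $c_j$ have the same sign. The other coordinates can be chosen in $\ll q^{m/2-1}$ ways, and a fixed definite binary form represents an integer of size $\ll q$ in $\ll q^\ep$ ways.

Renaming $\ep$ gives the bound on $|\mathcal N(q)|$. For the last assertion, multiplication by $\nu$ maps the set in question into $\mathcal N(q)\cap\nu X$, with $q=\nu^2Q(v,v)$. A variety of dimension $j$ and degree $e$ has at most $e(2r+1)^j$ integer points in the cube $[-r,r]^m$, by slicing with coordinate hyperplanes and induction on $j$. Since $\deg\nu X=\deg X$ and $|x|\ll q$,
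\begin{equation}\label{slice}
|\mathcal N(q)\cap\nu X|\ll q^{\dim X}.
\end{equation}
The two bounds together give the assertion. \qed

\section{Assorted Tools}

\subsection{Degrees and Definability}

\begin{lem}\label{degree}
There is a constant $c$, depending only on $S\subset\PP^N$ and $\Psi$, with the following property. Let $Z\subset S$ be a closed algebraic set of the form $\bigcup_{w\in\Sigma}\Psi^{-1}(\Delta_w)$, where $\Sigma\subset V_\R$ and each $\Delta_w$ is open in $\Hdg(w)$. Then $\deg Z\leq c|\Sigma|$.
\end{lem}

\begin{proof}
As $w$ ranges over $V_\R$ and $L$ over the linear subspaces of $\PP^N$, the sets
\[ X_{w,L}=\{(s,\Psi(s)):s\in S\cap L,\ \Psi(s)\in\Hdg(w)\}\subset S\times D \]
form a definable family. So each has at most $c_0$ isolated points, for some constant $c_0$ \cite[Ch.~3, \S3]{vdD}.

For general $L$ of codimension $j$, the total degree of the $j$-dimensional components of $Z$ is $|(Z\cap L)_0|$. Given $s\in(Z\cap L)_0$, choose $w\in\Sigma$ with $\Psi(s)\in\Delta_w$. A point $(s',\Psi(s'))$ of $X_{w,L}$ close to $(s,\Psi(s))$ has $\Psi(s')\in\Delta_w$. Hence $s'\in Z\cap L$, and so $s'=s$. Thus $(s,\Psi(s))$ is isolated in $X_{w,L}$, and $|(Z\cap L)_0|\leq c_0|\Sigma|$. Now sum over $0\leq j\leq\dim S$.
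\end{proof}

\subsection{Real Translates}\label{translates}

For the rest of this section we assume the hypotheses of Theorem \ref{lower}. We shrink $B$ to a ball with a holomorphic lift $\psi:B\to D^+$ of $\varphi$, on which every $p_I\circ\psi$ has constant rank $\rho_I$.

\begin{lem}\label{leaf}
Let $w\in O(\R)^\circ$. Let $\Lambda\subset\psi^{-1}(D_w)$ be a connected complex submanifold of dimension $\geq d$ which contains a Hodge-generic point. Then $\dim\Lambda=d$, and $\psi(\Lambda)$ is Zariski dense in $\check D_w$.
\end{lem}

\begin{proof}
Let $Y\subset S$ and $W\subset\check D_w$ be the Zariski closures of $\Lambda$ and $\psi(\Lambda)$. The points of $\Lambda$ which are not Hodge-generic, or are singular on $Y$, lie in countably many proper analytic subsets. Replace $\Lambda$ by a small ball around a point $s$ outside them. This changes neither $Y$ nor $W$.

The smooth locus of $Y$ has generic Mumford-Tate group $G$. By Theorem \ref{AS}(i), its monodromy group is $\prod_{i\notin I}H_i$ for some $I$. Hence $D_Y$ is open in a fibre of $p_I$, and $p_I\circ\psi$ is constant on $Y$ near $s$. The non-empty fibres of $p_I$ on the homogeneous variety $\check D_w$ all have the same dimension. Therefore
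\[ \dim Y\leq\dim S-\rho_I,\qquad\dim W\leq\dim D_v-\dim p_I(D_v). \]
On the other hand, Theorem \ref{AS}(ii) and $\dim\Lambda\geq d$ give
\[ \dim Y+\dim W\geq\dim\Lambda+\dim D-\dim\check D_I\geq\dim S+\dim D_v-\dim\check D_I. \]
Together these imply $\rho_I+\dim p_I(D_v)\leq\dim\check D_I$, so $I=\varnothing$ by \eqref{likely}. All four inequalities must then be equalities. In particular $\dim\Lambda=d$ and $\dim W=\dim\check D_w$.
\end{proof}

\subsection{Rational Translates}

\begin{lem}\label{rational}
Let $w\in O(\R)^\circ$ be rational. Then $M_w$ fixes every rational vector which is Hodge at all points of $D_w$.
\end{lem}

\begin{proof}
Let $E\subset V_\CC$ be the span of these vectors. The group $M_w(\Q)$ preserves $D_w$, and hence $E$. It is Zariski dense in the connected $\Q$-group $M_w$ \cite[18.3]{Borel}, so $M_w(\CC)$ preserves $E$. Writing $w=gv$ with $g\in G(\R)$, we see that $M(\CC)$ preserves $g^{-1}E$.

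For any automorphism $\theta$ of $\CC$ we have $\theta(g)v=w$, so $\theta(g)\in gM(\CC)$. Hence $\theta(g^{-1}E)=\theta(g)^{-1}E=g^{-1}E$, and $g^{-1}E$ is spanned by rational vectors. These lie in $F^0_y$ for all $y\in D_v$, and one such $y$ has Mumford-Tate group $M$. So $M$ fixes $g^{-1}E$ pointwise.
\end{proof}

\section{Proofs of the General Theorems}

\subsection{Proof of Theorem \ref{upper}}

Take the Siegel sets in \eqref{cover}. Let $\Sigma$ be the set of $w\in\Gamma\cdot(O(\R)^\circ\cap\frac1\nu V)$ for which $D_w$ meets the image of $\Psi$. Then $Z_\nu=\bigcup_{w\in\Sigma}\Psi^{-1}(D_w)$, so $\deg Z_\nu\leq c|\Sigma|$ by Lemma \ref{degree}.

For $w\in\Sigma$ there is $g\in G(\R)$ with $gv=w$ and $gh\in\mathfrak G_ih$ for some $i$. The stabilizer of $h$ lies in $K_h$, so $g\in\mathfrak G_iK_h=\mathfrak G_i$. Hence $w\in\mathfrak G_iv\cap\frac1\nu V$. \qed

\subsection{Proof of Corollary \ref{general}}

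Apply \eqref{cover} with any $h\in D$. If $x$ is Hodge for $gh$ with $g\in\mathfrak G_i$, then $g^{-1}x\in V^+$. Since $\NL(R)=\bigcup_{x\in R}\Psi^{-1}(\Hdg(x))$, Lemma \ref{degree} gives
\[ \deg\NL(R)\leq c\sum_i|R\cap\mathfrak G_iV^+|. \]
Proposition \ref{count} now gives the first bound. For the second, take $R=V\cap\nu O$, on which $Q(x,x)$ is a fixed multiple of $\nu^2$, and use \eqref{slice} as well. \qed

\subsection{Proof of Theorem \ref{lower}}

Take $B$ and $\psi$ as in \S\ref{translates}.

\medskip\noindent\textbf{A submersion.}
The orbit $\mathcal D=G(\R)^+\cdot(h,v)$ is a closed submanifold of $D^+\times O(\R)^\circ$, because the action on $D$ is proper. Both projections from $\mathcal D$ are surjective submersions, and the fibre over $w$ is open in $D_w$. Hence
\[ \mathcal X=\{(s,w)\in B\times O(\R)^\circ:(\psi(s),w)\in\mathcal D\} \]
is a manifold of real dimension $2d+\dim O$, and $\mathcal X\to B$ is a surjective submersion.

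Let $f:\mathcal X\to O(\R)^\circ$ be the other projection. The set where $df$ attains its largest rank is open, so its image in $B$ is open. That set therefore contains a point $(s_0,w_0)$ with $s_0$ Hodge-generic. By the constant rank theorem, the fibres of $f$ near this point are manifolds of real dimension $2d+\dim O-\operatorname{rk}df\geq2d$. Their tangent spaces $(d\psi)^{-1}(TD_w)$ are complex, so they are complex submanifolds of $B$. Lemma \ref{leaf} shows that the fibre through $(s_0,w_0)$ has complex dimension $d$ there. Thus $f$ is a submersion at $(s_0,w_0)$.

We obtain a neighbourhood $U$ of $w_0$, a ball $\Delta\subset\R^{2d}$, and a smooth family of embeddings $\lambda_w:\Delta\to B$ for $w\in U$. Each $\Lambda_w=\lambda_w(\Delta)$ is a connected $d$-dimensional complex submanifold, open in $\psi^{-1}(D_w)$, and $s_0\in\Lambda_{w_0}$. By Lemma \ref{leaf}, $\psi(\Lambda_{w_0})$ is Zariski dense in $\check D_{w_0}$.

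\medskip\noindent\textbf{Semicontinuity.}
For a subset $\Xi\subset\check D$, put $E(\Xi)=\bigcap_{y\in\Xi}F^0_y\subset V_\CC$. This space depends only on the Zariski closure of $\Xi$, so $E(\psi(\Lambda_{w_0}))=E(D_{w_0})$. Choose finitely many $t_j\in\Delta$ such that the points $\psi(\lambda_{w_0}(t_j))$ already cut out this intersection. The dimension of an intersection of continuously varying subspaces is upper semicontinuous. So after shrinking $U$ we have, for all $w\in U$,
\[ \dim E(\psi(\Lambda_w))\leq\dim\bigcap_jF^0_{\psi(\lambda_w(t_j))}\leq\dim E(D_{w_0})=\dim E(D_w). \]
The last equality holds because $D_w$ is a translate of $D_{w_0}$. Since $\psi(\Lambda_w)\subset D_w$, it follows that
\begin{equation}\label{same}
E(\psi(\Lambda_w))=E(D_w)\qquad\text{for all }w\in U.
\end{equation}

\medskip\noindent\textbf{The linear section.}
Choose a linear space of codimension $d$ which meets $\Lambda_{w_0}$ transversally at $s_0$. By the implicit function theorem, after shrinking $U$, it has a neighbourhood $\mathcal L$ such that every $L\in\mathcal L$ meets every $\Lambda_w$ transversally at a point $s(w)$. As $\ker d\psi\subset T\Lambda_w$, the map $\varphi|_{S\cap L}$ is an immersion at $s(w)$.

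For $w\in U\cap V_\Q$ and $x\in V_\Q$, the subset of $\Lambda_w$ where $x$ is Hodge is either all of $\Lambda_w$ or an analytic set of dimension $<d$. There are countably many sets of the second kind, and almost every $L$ misses them all. Fix such an $L$. A rational vector which is Hodge at $s(w)$ is then Hodge along $\Lambda_w$, and hence on $D_w$ by \eqref{same}. Lemma \ref{rational} gives:
\begin{equation}\label{fixed}
\text{for }w\in U\cap V_\Q,\text{ every rational Hodge vector at }s(w)\text{ is fixed by }M_w.
\end{equation}

\medskip\noindent\textbf{Injectivity.}
The points of $O$ fixed by $M$ form the orbit $\Phi$ of $v$ under the normalizer of $M$, which is finite by hypothesis. Those fixed by $M_w$ form the set $g\Phi$, where $gv=w$. We can choose $g$ continuously in $w$ near $w_0$. So after shrinking $U$ once more, independently of $L$, each $w\in U$ is the only point of $U$ fixed by $M_w$. If $s(w')=s(w)$ with $w,w'\in U\cap V_\Q$, then $w'$ is Hodge at $s(w)$, and \eqref{fixed} forces $w'=w$.

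\medskip\noindent\textbf{Isolation.}
Let $w\in U\cap\frac1\nu V$. Vectors $w'\in O\cap\frac1\nu V$ which are Hodge somewhere in a compact neighbourhood of $s(w)$ have bounded Hodge norm, so there are finitely many. On a smaller neighbourhood only those which are Hodge at $s(w)$ occur. For these, \eqref{fixed} gives $M_w\subset M_{w'}$. The two groups are conjugate, so they are equal, and $\Hdg(w')=\Hdg(w)$.

Since $D_w$ is open in $\Hdg(w)$, the locus $\NL(O\cap\frac1\nu V)$ coincides with $\Lambda_w$ near $s(w)$. Hence $s(w)$ is isolated in its intersection with $L$, and so also in $Z_\nu\cap L$. Finally, $|(Z_\nu\cap L)_0|\leq\deg Z_\nu$ by B\'ezout's inequality. \qed

\section{Application to the Noether-Lefschetz Locus}

\begin{proof}[Proof of Theorem \ref{NL}]
Here $G=\SO(V_\Q,Q)$ by \cite{Beauville}. The quadric $O=\{Q(w,w)=u\}$ is a $G$-orbit, and $\NL_{\nu,u}=\NL(O\cap\frac1\nu V)$. So the upper bound is Corollary \ref{general}.

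The lattice $V$ is the orthogonal complement of the hyperplane class in a unimodular lattice, so its discriminant group is cyclic. It is even by Wu's formula, because the canonical class is a multiple of the hyperplane class. Being indefinite of rank $\geq4$, it splits off a hyperbolic plane \cite[Cor.~1.13.5]{Nikulin}. In particular $O$ has a rational point $v$. Since $G(\R)^+$ is transitive on $O(\R)$, this vector is Hodge for some $h\in D^+$.

The group $M=\SO(v^\perp)$ is the generic Mumford-Tate group of the period domain $D_v$, and has index two in its normalizer. The codimension of $D_v$ is $h^{2,0}=\binom{\delta-1}{3}$. By local Torelli, the period image has the larger dimension $\binom{\delta+3}{3}-16$. Theorem \ref{lower} therefore applies, and gives $\deg\NL_{\nu,u}\gg|U\cap\frac1\nu V|$ for a non-empty open $U\subset O(\R)$.

To count these points, put $F(x)=\frac12Q(x,x)$ and $r=u\nu^2/2$. For a smooth compactly supported weight $\eta\geq0$, Heath-Brown's theorem \cite[Thm.~4]{HB} states that
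\[ \sum_{x\in V,\ F(x)=r}\eta(x/\sqrt r)=\sigma_\infty(\eta)\Big(\prod_p\sigma_p(r)\Big)r^{m/2-1}+O(r^{(m-1)/4+\ep}). \]
Here $\sigma_p(r)$ is the $p$-adic density of solutions, and $\sigma_\infty(\eta)>0$ if $\eta$ does not vanish identically on $\{F=1\}$. Choose such an $\eta$ whose support meets $\{F=1\}$ inside $\sqrt{2/u}\,U$.

Taking one coordinate of the hyperbolic plane to be a unit and solving for the other shows that $\sigma_p(r)\geq1-1/p$ for all $p$. For $p\nmid2\delta$ there are $p^{m-1}+O(p^{m/2})$ non-zero solutions modulo $p$, all smooth, so $\sigma_p(r)\geq1-O(p^{1-m/2})$. The product is thus bounded below independently of $r$, and $|U\cap\frac1\nu V|\gg\nu^{m-2}$ for large $\nu$.
\end{proof}

\end{document}
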